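\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Hardness of partial reconstruction for generic point sets in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that some of the distances between $n$ generic points in $\R^d$ are known. By a theorem of Gortler, Healy and Thurston, one can decide in randomised polynomial time whether they determine all the other distances. We prove that the corresponding question about one prescribed distance is intractable in every dimension $d\ge4$. Deciding whether two vertices of a graph are globally linked, that is, whether their distance is determined in every generic placement, is coNP-hard, and indeed $\forall\R$-hard. So, unless $\mathrm{NP}=\mathrm{coNP}$, the problem of characterising globally linked pairs, recently solved in the plane by Jord\'an and Tanigawa, has no solution by a good characterisation in these dimensions. We also show that global linkedness, unlike global rigidity, is not the same over $\R$ and over $\C$.
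\end{abstract}

\section{Introduction}

Let $P$ be a set of points in $\R^d$, and suppose that we are told the distances along the edges of a graph $G$ on $P$. Even if these are too few to pin down all of $P$, they may pin down a part of it. For instance, a sensor network may contain a few badly connected nodes, and we would still like to know how far apart two given nodes are. Which of the missing distances can be recovered? Can the answer be read off from $G$?

For arbitrary point sets these questions have mostly been studied when $G$ is random, beginning with Benjamini and Tzalik~\cite{BT} and Gir\~ao, Illingworth, Michel, Powierski and Scott~\cite{GIMPS}. Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS} proved that the random graph process reconstructs every set of distinct points in $\R$ once it has minimum degree two. They also showed that linearly many random distances reconstruct most of the points. For further results on partial reconstruction see~\cite{BPPRS,Zak}. For general graphs there are strong obstacles. Deciding whether a given point set is determined is coNP-hard already on the line (Saxe~\cite{Saxe}), and $\forall\R$-complete in the plane (Abel et al.~\cite{ADDELS}). Garamv\"olgyi~\cite{Gar1} proved that deciding whether $G$ determines every set of distinct points in $\R$ is coNP-complete.

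All of these hardness proofs use points in special position. The usual way around them is to assume that $P$ is \emph{generic}, meaning that its coordinates are algebraically independent over $\Q$. For reconstructing the whole of $P$ this succeeds in every dimension: by work of Connelly~\cite{Con} and of Gortler, Healy and Thurston~\cite{GHT}, the answer depends only on $G$ and is given by a rank computation.

Jackson, Jord\'an and Szabadka~\cite{JJS} began the study of which individual distances are determined for generic points. They called such pairs of vertices \emph{globally linked}. On the line these are the pairs that are adjacent or lie on a common cycle. In the plane a characterisation and an efficient algorithm were obtained, twenty years after~\cite{JJS}, by Jord\'an and Tanigawa~\cite{JT}. In higher dimensions Garamv\"olgyi~\cite{Gar2} gave a sufficient condition in the spirit of~\cite{Con,GHT}, but neither a characterisation nor an efficient algorithm is known. We show that from dimension four onwards neither should be expected.

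\subsection{New results.}

\paragraph{Terminology.} A \emph{placement} of a graph $G$ is a map $p\colon V(G)\to\R^d$. Two placements are \emph{equivalent} if they give each edge the same length. A pair of vertices $\{a,b\}$ is \emph{globally linked in $\R^d$} if $\|p(a)-p(b)\|=\|q(a)-q(b)\|$ whenever $p$ is generic and $q$ is equivalent to $p$. The graph is \emph{generically globally rigid} if all its pairs are globally linked. Both notions make sense in $\C^d$, with $\sum_i(x_i-y_i)^2$ as the squared distance.

The class $\exists\R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities has a real solution. It contains NP, and $\forall\R$ is the class of complementary problems. A \emph{formula} is an expression built from $1$ and variables $\theta_1,\dots,\theta_m$ using $+$, $-$ and $\times$.

\smallskip
\noindent\textbf{Remark.} In~\cite{MNPS}, global rigidity refers to all injective placements. Here $p$ is always generic, so the only input to our decision problems is a graph with a pair of vertices.
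\smallskip

In these terms, the theorem mentioned above has the following consequence.

\begin{theorem}[\cite{Con,GHT}]\label{thm:GHT}
For every $d$, one can decide in randomised polynomial time whether a graph is generically globally rigid in $\R^d$.
\end{theorem}

Our main result is that asking for one distance is much harder than asking for all of them.

\begin{theorem}\label{thm:hard}
For every $d\ge4$, deciding whether a given pair of vertices of a given graph is globally linked in $\R^d$ is $\forall\R$-hard. In particular, it is coNP-hard.
\end{theorem}

Thus Theorem~\ref{thm:GHT} does not extend to pairs unless $\mathrm{NP}=\mathrm{RP}$. Moreover, unless $\mathrm{NP}=\mathrm{coNP}$, there are no polynomial-size certificates of global linkedness, whether combinatorial or algebraic. We deduce Theorem~\ref{thm:hard} from the fact that a graph can express the non-negativity of any polynomial.

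\begin{theorem}\label{thm:poly}
Let $d\ge4$. Given a formula $F$, one can construct in polynomial time a graph with two vertices $a,b$ such that $\{a,b\}$ is globally linked in $\R^d$ if and only if $F(\theta)\ge0$ for all $\theta\in\R^m$.
\end{theorem}

Gortler and Thurston~\cite{GT} proved that a graph is generically globally rigid in $\R^d$ if and only if it is so in $\C^d$. This too fails for pairs.

\begin{theorem}\label{thm:complex}
For every $d\ge4$ there is a graph with a pair of vertices that is globally linked in $\R^d$ but not in $\C^d$.
\end{theorem}

The idea behind Theorem~\ref{thm:poly} is as follows. Although the vertices are generic, the flats they span intersect in points that are in special position. We build graphs that act as edges to such points, and use them to carry out ruler constructions. This lets us arrange that the edge lengths reveal $\xi\eta$ and $\eta^2-F(\theta)\xi^2$, where $\xi$ and $\eta$ are two unknown heights above a hyperplane and $\theta$ is a list of known ratios. If $F(\theta)>0$, this amounts to knowing the square of the complex number $\eta+i\sqrt{F(\theta)}\,\xi$, and so $\xi^2$ is determined. If $F(\theta)<0$, there can be a second real solution.

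Some ingredients are classical. The description of the motions of complete bipartite graphs is due to Bolker and Roth~\cite{BR} and Whiteley~\cite{Wh}. Arithmetic with a ruler goes back to von Staudt and underlies Mn\"ev's universality theorem~\cite{Mnev}. Turning an infinitesimal motion into two equivalent placements is the standard averaging technique, see~\cite{CW}.

In Section~\ref{sec:criterion} we state our main lemma and derive the three theorems from it. The lemma is proved in Section~\ref{sec:gadgets}. Section~\ref{sec:open} discusses what remains open, including dimension three and sets of linear size.

\section{A criterion for global linkedness}\label{sec:criterion}

Fix $d\ge4$. For a graph $G$, let $G^*$ be obtained by adding a set $C$ of $d-4$ vertices, joined to each other and to all of $V(G)$. The graph in Theorem~\ref{thm:poly} will be of this form. Given a placement $p$ of $G^*$, call $U\subseteq V(G)$ \emph{generic} if the coordinates of the vertices in $U\cup C$ are algebraically independent over $\Q$. The set $C$ will always be placed generically. Let
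\[
X=\R^{d+1}\big/\spn{(1,p(k)):k\in C},
\]
where $\spn{\cdot}$ denotes linear span. Then $\dim X=5$, and we identify each $v\in V(G)$ with the image of $(1,p(v))$ in $X$. We write $X^*$ for the dual space and $A^\circ\subseteq X^*$ for the annihilator of $A\subseteq X$.

A vertex of a generic set is not a zero of any non-zero homogeneous polynomial on $X$ whose coefficients depend rationally on the other vertices. In particular, any five vertices of a generic set form a basis. Also, if some of its vertices determine a $k$-dimensional space of quadratic forms, then no non-zero form in that space vanishes at $k$ further vertices.

We treat equivalent placements and infinitesimal motions together. A \emph{lift} of $G$ consists of a real vector space $W$ with a non-degenerate symmetric bilinear form $\beta$ of signature $(5,5)$, a linear map $\pi\colon W\to X$, and vectors $z_v\in W$ such that
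\[
\pi(z_v)=v\ \text{ and }\ \beta(z_v,z_v)=0\ \text{ for } v\in V(G),\qquad \beta(z_v,z_w)=0\ \text{ for } vw\in E(G).
\]
A \emph{motion} of $G$ is a family of linear forms $u_v\in X^*$ such that $u_v(v)=0$ for all $v$ and $u_v(w)+u_w(v)=0$ for all edges $vw$. We regard a motion as the lift with $W=X\oplus X^*$, $z_v=(v,u_v)$ and $\beta\bigl((x,u),(x',u')\bigr)=u(x')+u'(x)$.

An element of $X^*$ is the same as an affine function on $\R^d$ vanishing on $p(C)$. Given a motion, let $\dot p(v)$ be the gradient of $u_v$, and let $\dot p=0$ on $C$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}[(i)]
\item If $q$ is a placement of $G^*$ equivalent to $p$, then $G$ has a lift with $\beta(z_v,z_w)=\|p(v)-p(w)\|^2-\|q(v)-q(w)\|^2$ for all $v,w\in V(G)$.
\item For every motion of $G$ and every $t\ne0$, the placements $p+t\dot p$ and $p-t\dot p$ of $G^*$ are equivalent. They give different distances to $v,w\in V(G)$ whenever $\beta(z_v,z_w)\neq0$.
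\end{enumerate}
\end{lemma}

\begin{proof}
(i) Equip $\R\times\R^d\times\R^d\times\R$ with the form
\[
\beta\bigl((\lambda,x,y,s),(\lambda',x',y',s')\bigr)=\lambda s'+\lambda's-2x\cdot x'+2y\cdot y',
\]
which has signature $(d+1,d+1)$. The vectors $z_v=(1,p(v),q(v),\|p(v)\|^2-\|q(v)\|^2)$ have the stated products. Those with $v\in C$ span a subspace $Y$ of dimension $d-4$, and every $z_v$ lies in $Y^\perp$. Take $W=Y^\perp/Y$, and let $\pi$ be induced by the first $d+1$ coordinates.

(ii) The two squared distances between $v$ and $w$ differ by
\[
4t\,(p(v)-p(w))\cdot(\dot p(v)-\dot p(w))=-4t\,(u_v(w)+u_w(v)).
\]
With $u_k=0$ for $k\in C$, this vanishes on every edge of $G^*$.
\end{proof}

Call a clique with at least five vertices a \emph{body}. Let $S$ be a generic body. In any lift, the vectors $z_v$ with $v\in S$ span a totally isotropic subspace $Z_S$, which has dimension at most five and is mapped onto $X$. Hence
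\begin{equation}\label{eq:body}
\pi\colon Z_S\to X\ \text{ is an isomorphism.}
\end{equation}
For a motion, this says that there is a skew-symmetric bilinear form $M$ on $X$ with $u_v=M(v,\cdot)$ for all $v\in S$. A motion of a smaller generic clique has this form too, as one sees by extending the clique to a basis. So a motion of a generic clique extends to any larger clique.

We now describe the part of our graph that does not depend on $F$. Let $H$ consist of a clique on $o,e,e',g$ and four vertices $a,b,a',b'$, each joined to $o,e,e'$. A \emph{marker} at a neighbour $w$ of $o$ is a clique on $o$, $w$ and four new vertices $f_1,\dots,f_4$. Its \emph{scale} is the number $\sigma$ with $o+\sigma w\in\spn{f_1,\dots,f_4}$, that is,
\[
\sigma=-\det(o,f_1,\dots,f_4)/\det(w,f_1,\dots,f_4).
\]
We call $f_1$ the \emph{handle} of the marker, and the last coordinate of $p(f_1)$ its \emph{dial}. Suppose that the other coordinates of the marker and of $C$ are algebraically independent. As linear forms in $f_1$, the two determinants are a basis of $\spn{f_2,f_3,f_4}^\circ$. As the dial varies, $f_1$ moves along a line that spans a complement of $\spn{f_2,f_3,f_4}$. So the scale is a non-constant fractional linear function of the dial, with coefficients in the field generated by the other coordinates.

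Let $H_m$ be obtained from $H$ by adding one marker at each of $a,b,a',b',g$, and $m+1$ markers at $e$. Write $\sigma_w$ for the scale of the marker at $w\neq e$. Denote the scales at $e$ by $\sigma_e,\ \sigma_e/\theta_1,\ \dots,\ \sigma_e/\theta_m$; this defines $\theta=(\theta_1,\dots,\theta_m)$ as a function of $p$. For marked vertices $v,w$ and a lift, put
\[
\bar v=\sigma_vv\qquad\text{and}\qquad [v,w]=\sigma_v\sigma_w\,\beta(z_v,z_w).
\]
Our main lemma says that any linear relations between these quantities can be enforced by a graph, and that this graph puts no other restriction on the motions of $H$.

\begin{lemma}\label{lem:main}
Suppose we are given a list of equations $\sum_jF_j(\theta)\,[v_j,w_j]=0$, where each $F_j$ is a formula and $v_j\neq w_j$ lie in $\{a,b,a',b',g\}$. One can construct in polynomial time a graph $G\supseteq H_m$ with the following two properties.
\begin{enumerate}[(P1)]
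\item\label{P1} If $V(G)$ is generic, then every lift of $G$ satisfies the equations.
\item\label{P2} Let $f$ and $f'$ be the handles at $a'$ and $b'$. If $V(G)\setminus\{f\}$ and $V(G)\setminus\{f'\}$ are both generic, then every motion of $H$ that satisfies the equations extends to a motion of $G$.
\end{enumerate}
Property \ref{P2} also holds for placements in $\C^d$.
\end{lemma}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $G$ be given by Lemma~\ref{lem:main} for the four equations
\begin{gather*}
[a,g]+[b,g]=0,\qquad [a',g]+[b',g]=0,\\
[a,a']+[a,b']+[b,a']+[b,b']=0,\qquad [a',b']=F(\theta)\,[a,b].
\end{gather*}
We show that $G^*$ is as required. For a lift, put $z=\sigma_az_a+\sigma_bz_b$ and $z'=\sigma_{a'}z_{a'}+\sigma_{b'}z_{b'}$. Then $\beta(z,z)=2[a,b]$ and $\beta(z',z')=2[a',b']$, so the equations say that
\begin{equation}\label{eq:system}
\beta(z,z_g)=\beta(z',z_g)=\beta(z,z')=0,\qquad \beta(z',z')=F(\theta)\,\beta(z,z).
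\end{equation}
Define $\nu\in X^*$ by letting $\nu(x)$ be the determinant of $x$ and the $d$ vectors $(1,p(v))$ with $v\in\{o,e,e',g\}\cup C$. Let
\[
\xi=\nu(\bar a+\bar b)\qquad\text{and}\qquad\eta=\nu(\bar a'+\bar b').
\]
These are non-zero rational functions of $p$, since they depend on the dials at $a$ and $a'$ respectively.

\medskip
\emph{Suppose that $F\ge0$ on $\R^m$.} Let $p$ be generic, let $q$ be equivalent to $p$, and take the lift from Lemma~\ref{lem:lift}(i). By \ref{P1} it satisfies~\eqref{eq:system}. The space $Z=\spn{z_o,z_e,z_{e'},z_g}$ is totally isotropic of dimension four, so $Z^\perp/Z$ is a plane of signature $(1,1)$. By~\eqref{eq:system} and the edges of $H$, the vectors $z$ and $z'$ lie in $Z^\perp$ and are orthogonal. As $\eta\ne0$, we have $z'\notin Z$.

If $\beta(z,z)\neq0$, then $z'$ spans the orthogonal complement of $z$ in this plane. Hence $\beta(z',z')$ is non-zero and has the opposite sign to $\beta(z,z)$, which contradicts $F(\theta)\ge0$. So $[a,b]=0$, and $a,b$ have the same distance in $p$ and in $q$.

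\medskip
\emph{Suppose that $F$ takes a negative value.} We first choose a placement $p$ that is generic apart from the single relation $\phi=0$, where
\[
\phi=\eta^2+F(\theta)\,\xi^2 .
\]
Leave aside the dials at $a'$ and $b'$ and the last $m$ dials at $e$, and choose all other coordinates to be algebraically independent. Choose $\theta$ with $F(\theta)<0$ to be algebraically independent over them, and set the $m$ dials at $e$ accordingly. The coordinates chosen so far are algebraically independent. Let $\K$ be the field they generate, and note that $\xi\in\K$ is non-zero. Choose $\sigma_{a'}$ transcendental over $\K$, and define $\sigma_{b'}$ by
\[
\sigma_{a'}\nu(a')+\sigma_{b'}\nu(b')=\xi\sqrt{-F(\theta)}.
\]
Then $\sigma_{b'}$ is also transcendental over $\K$. Set the last two dials to give these scales. Now $\phi(p)=0$, and the hypothesis of \ref{P2} holds.

Next we define a motion of $H$. Let $u_o=u_e=u_{e'}=u_g=0$. The one-dimensional spaces $\spn{o,e,e',a}^\circ$ and $\spn{o,e,e',b}^\circ$ span $\spn{o,e,e'}^\circ$, which contains $\nu$. The same holds for $a'$ and $b'$. So we can complete the motion in such a way that
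\begin{equation}\label{eq:flex}
\sigma_au_a+\sigma_bu_b=\xi\nu\qquad\text{and}\qquad\sigma_{a'}u_{a'}+\sigma_{b'}u_{b'}=-\eta\nu .
\end{equation}
Then $z$ and $z'$ are orthogonal to $z_g$, and
\[
\beta(z,z')=\xi\eta-\eta\xi=0,\qquad\beta(z,z)=2\xi^2,\qquad\beta(z',z')=-2\eta^2=2F(\theta)\xi^2 .
\]
Thus~\eqref{eq:system} holds, and by \ref{P2} the motion extends to $G$. Since $[a,b]=\xi^2\ne0$, Lemma~\ref{lem:lift}(ii) shows that $p+t\dot p$ and $p-t\dot p$ are equivalent and give different distances to $a,b$ for all $t\ne0$. The following claim therefore completes the proof.

\begin{claim}
If $t$ is transcendental over the coordinates of $p$ and $\dot p$, then $p+t\dot p$ is generic.
\end{claim}

We first compute $\phi$ on the line $p+s\dot p$. By~\eqref{eq:body}, on each marker together with $C$, the vector $\dot p(v)$ is a linear function of $(1,p(v))$. So the linear dependence between these vectors persists along the line, and the scales and $\theta$ are constant on it. So is $\nu$. Let $n\neq0$ be the gradient of $\nu$. Taking gradients in~\eqref{eq:flex}, we see that at $p+s\dot p$ the values of $\xi$ and $\eta$ are multiplied by $1+s\,n\cdot n$ and $1-s\,n\cdot n$ respectively. Hence, for small $s$,
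\begin{equation}\label{eq:transversal}
\phi(p+s\dot p)=4s\,(n\cdot n)\,F(\theta)\,\xi^2,
\end{equation}
which is not identically zero.

Suppose that an irreducible polynomial $P$ over $\Q$ vanishes at $p+t\dot p$. By the choice of $t$ it vanishes on the whole line, and in particular at $p$. All but one of the coordinates of $p$ are algebraically independent, so the polynomials over $\Q$ vanishing at $p$ form a principal ideal, which $P$ must generate. Write $\phi$ as a quotient of polynomials over $\Q$ whose denominator is non-zero at $p$. Then $P$ divides the numerator, and so $\phi$ vanishes on the line near $p$. This contradicts~\eqref{eq:transversal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given quadratic polynomials $h_1,\dots,h_s$ with integer coefficients, it is $\exists\R$-complete to decide whether some real $x$ has $h_j(x)>0$ for all $j$. This is a consequence of Mn\"ev's theorem~\cite{Mnev}, see~\cite{Shor,Mat}. Let
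\[
F(x,y)=\sum_{j=1}^s\bigl(1-y_j^2h_j(x)\bigr)^2-1,
\]
which has a formula of polynomial size. If $F(x,y)<0$, then $h_j(x)>0$ for every $j$. Conversely, if $h_j(x)>0$ for every $j$, then $y_j=h_j(x)^{-1/2}$ gives $F(x,y)=-1$. Now apply Theorem~\ref{thm:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Take the graph constructed above for $F=1$, in which $\{a,b\}$ is globally linked in $\R^d$. Over $\C$, the second half of the proof of Theorem~\ref{thm:poly} applies with $\sqrt{-F(\theta)}=i$. The only additional point is that $n\cdot n\ne0$ in~\eqref{eq:transversal}. This holds because $n\cdot n$ is a non-zero polynomial in algebraically independent coordinates.
\end{proof}

\section{Generic distances can enforce linear equations}\label{sec:gadgets}

In this section we prove Lemma~\ref{lem:main}. We use only that $\beta$ is non-degenerate, and never its signature, so all the arguments are also valid over $\C$.

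\subsection{Preserving a linear dependence}

Six generic vertices $r_1,\dots,r_6$ satisfy a linear dependence $\sum\alpha_ir_i=0$. It is unique up to a factor, and all the $\alpha_i$ are non-zero. We say that a lift \emph{respects} these vertices if $\sum\alpha_iz_{r_i}=0$.

\begin{lemma}\label{lem:bip}
Assume that all vertices involved form a generic set.
\begin{enumerate}[(i)]
\item If $z_{r_1},\dots,z_{r_6}$ are orthogonal to five linearly independent vectors of $W$, then the lift respects $r_1,\dots,r_6$. In particular, every lift of $K_{6,5}$ respects its larger side.
\item For every motion of $K_{6,5}$ there is a bilinear form $M$ on $X$ with $u_v=M(v,\cdot)$ on the larger side and $u_v=-M(\cdot,v)$ on the smaller side. Hence $M(v,v)=0$ for all eleven vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The orthogonal complement of the five vectors has dimension five. It contains the $z_{r_i}$, so $\pi$ maps it onto $X$ and is therefore injective on it.

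(ii) The smaller side is a basis of $X$, so the second formula defines $M$. The edges then give the first.
\end{proof}

The graph $K_{6,5}$ does more than preserve the dependence, since the five conditions $M(v,v)=0$ on its smaller side restrict the larger side further. In four dimensions we cannot afford this loss. The next lemma removes it, by replacing each vertex of the smaller side with a subgraph.

\begin{lemma}\label{lem:dep}
There is a graph $\Lambda$ with an independent set $r_1,\dots,r_6$ of \emph{terminals} such that the following hold whenever $V(\Lambda)$ is generic.
\begin{enumerate}[(i)]
\item Every lift of $\Lambda$ respects the terminals.
\item Any forms $u_{r_i}\in X^*$ with $u_{r_i}(r_i)=0$ and $\sum\alpha_iu_{r_i}=0$ extend to a motion of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a graph $\Lambda_0$ on the terminals and some new vertices as follows.
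\begin{itemize}
\item Take a new copy of $K_{6,5}$, the \emph{core}, with larger side $k_1,k_2,h_1,\dots,h_4$.
\item Join each of $r_1,r_2,r_3$ to $k_1$ and $k_2$, and add the edges $h_1r_1$, $h_1r_2$ and $h_2r_1$.
\item For $i=4,5,6$, take a copy of $K_{6,5}$, the $i$th \emph{relay}, with larger side $r_i,y_i,x_{i1},\dots,x_{i4}$, in which all vertices except $r_i$ are new. Join $y_i$ to $h_1,\dots,h_4$, and join each $x_{ij}$ to $k_1$ and $k_2$.
\end{itemize}
Then $\Lambda_0$ has $6+11+3\cdot10=47$ vertices and $30+9+3(30+4+8)=165$ edges. Let $L=\spn{k_1,k_2}$. The intersection of $L$ with $\spn{h_1,\dots,h_4}$ is spanned by
\[
c=\lambda_1k_1+\lambda_2k_2,\qquad\text{where }\ \lambda_1=\det(k_2,h_1,\dots,h_4),\quad\lambda_2=-\det(k_1,h_1,\dots,h_4).
\]

Consider a lift of $\Lambda_0$, and let $z_c=\lambda_1z_{k_1}+\lambda_2z_{k_2}$. By Lemma~\ref{lem:bip}(i) for the core, $z_c$ also lies in $\spn{z_{h_1},\dots,z_{h_4}}$. So $z_c$ is orthogonal to $z_v$ whenever $v$ is joined to both of $k_1,k_2$ or to all of $h_1,\dots,h_4$. This covers $r_1,r_2,r_3$ and all the $y_i$ and $x_{ij}$. By Lemma~\ref{lem:bip}(i) for the relays, we conclude that
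\begin{equation}\label{eq:virtual}
\beta(z_c,z_{r_i})=0\qquad\text{for } i=1,\dots,6.
\end{equation}
For a motion, this reads $u_c(r_i)+u_{r_i}(c)=0$, where $u_c=\lambda_1u_{k_1}+\lambda_2u_{k_2}$. Multiplying by $\alpha_i$ and summing gives
\begin{equation}\label{eq:one}
\sum_{i=1}^6\alpha_iu_{r_i}(c)=0 .
\end{equation}

\begin{claim}\label{cl:pinned}
A motion of $\Lambda_0$ that is zero on the terminals is zero everywhere.
\end{claim}

\begin{proof}
Let $M$ and $N_i$ be the forms given by Lemma~\ref{lem:bip}(ii) for the core and for the $i$th relay. By~\eqref{eq:virtual} we have $u_c=0$, so each of $u_{k_1},u_{k_2}$ is a multiple of the other. Both therefore vanish on the basis $k_1,k_2,r_1,r_2,r_3$. Thus $u_{k_1}=u_{k_2}=0$, that is, $M(L,\cdot)=0$.

Let $i\in\{4,5,6\}$. The forms $u_{r_i},u_{x_{i1}},\dots,u_{x_{i4}}$ all vanish on $L$. Since these five vertices are a basis, $N_i(\cdot,L)=0$. Hence the linear form $u_{y_i}+M(\cdot,y_i)$ vanishes on $L$. It also vanishes on $h_1,\dots,h_4$, because of the edges at $y_i$. So
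\begin{equation}\label{eq:yi}
u_{y_i}=-M(\cdot,y_i),
\end{equation}
and in particular $M(y_i,y_i)=0$.

The quadratic form $v\mapsto M(v,v)$ now vanishes on $L$ and at twelve further vertices: the other nine vertices of the core, and $y_4,y_5,y_6$. The quadratic forms vanishing on $L$ make up a space of dimension $15-3=12$. So this form is zero, and $M$ is a skew-symmetric form on the three-dimensional space $X/L$. The edges $h_1r_1,h_1r_2,h_2r_1$ give $M(h_1,r_1)=M(h_1,r_2)=M(h_2,r_1)=0$. As $h_1,r_1,r_2$ is a basis of $X/L$, the first two equations give $M(h_1,\cdot)=0$. As $h_1,h_2,r_1$ is a basis too, the third gives $M=0$.

By~\eqref{eq:yi} we get $u_{y_i}=0$. So $N_i$ lies in the space of bilinear forms $N$ with
\[
N(r_i,\cdot)=N(y_i,\cdot)=0\qquad\text{and}\qquad N(\cdot,L)=0,
\]
which has dimension nine. A skew-symmetric form in this space has the hyperplane $\spn{r_i,y_i,k_1,k_2}$ in its kernel, and so is zero. Thus $N$ is determined by its quadratic form, and these quadratic forms also make up a space of dimension nine. The quadratic form of $N_i$ vanishes at the nine vertices of the relay other than $r_i$ and $y_i$. Hence $N_i=0$.
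\end{proof}

The motions of $\Lambda_0$ form a space of dimension at least $4\cdot47-165=23$. By Claim~\ref{cl:pinned}, restriction to the terminals embeds it in the $24$-dimensional space of all $(u_{r_i})$ with $u_{r_i}(r_i)=0$. The image lies in the hyperplane defined by~\eqref{eq:one}, and so equals it. In other words, \eqref{eq:one} is the only condition that $\Lambda_0$ puts on the terminals.

Let $\Lambda$ consist of five copies of $\Lambda_0$ that share their terminals and are otherwise disjoint. Then (ii) follows at once. By the formula for $c$, no non-zero linear form determined by the other copies vanishes at $c$. So the five vectors $c$ are linearly independent, and hence so are the five vectors $z_c$. Now (i) follows from~\eqref{eq:virtual} and Lemma~\ref{lem:bip}(i).
\end{proof}

\subsection{Ruler constructions}

Let $B$ be a graph containing a body $S$, and let $A\subseteq X$ be a subspace that depends rationally on the vertices of $B$. Given a lift, let $A^S$ be the subspace of $Z_S$ that corresponds to $A$ under~\eqref{eq:body}. A \emph{tie} to $A$ in $S$, with \emph{base} $B$, is a graph $T\supseteq B$ with a \emph{root} $r\in V(T)\setminus V(B)$ such that the following hold whenever $V(T)$ is generic.
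\begin{enumerate}[(T1)]
\item\label{T1} In every lift of $T$, we have $z_r\perp A^S$.
\item\label{T2} Take any motion of $B$ and any $u_r\in X^*$ with $u_r(r)=0$. If $z_r\perp A^S$, then together they extend to a motion of $T$.
\end{enumerate}
If there is such a tie, we say that $A$ is \emph{reachable} in $S$. A vector is reachable if its span is. A tie remains a tie if we enlarge its base.

\begin{lemma}\label{lem:ruler}
Let $S$ and $S'$ be bodies in $B$.
\begin{enumerate}[(i)]
\item Every vertex of $S$ is reachable in $S$.
\item If $A\subseteq\spn{S\cap S'}$ is reachable in $S'$, then it is reachable in $S$.
\item If $A$ and $A'$ are reachable in $S$, then so is $A+A'$.
\item If $A$ and $A'$ are reachable in $S$, have dimension at most three and satisfy $\dim(A\cap A')=1$, then $A\cap A'$ is reachable in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use a single edge. In (ii) we have $A^S=A^{S'}$. For (iii), take two ties that share their base and root and are otherwise disjoint.

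For (iv), we first reduce to the case $\dim A=\dim A'=3$. If $\dim A<3$, enlarge $S$ by a new vertex $h$ joined to all of $S$, and replace $A$ by $A+\spn h$, which is reachable by (i) and (iii). Every motion of $B$ extends to $h$, and $Z_S$ does not change. Since $\dim(A+A')\le4$, the vertex $h$ is not in $A+A'$, so $A\cap A'$ does not change either. We repeat this as needed, for $A$ and for $A'$.

Take a new copy of $\Lambda$, and let $r_1$ be the root. Add ties to $A$ with roots $r_2$ and $r_3$, and ties to $A'$ with roots $r_4$ and $r_5$. These ties share the base and are otherwise disjoint. Join $r_6$ to all of $S$.

In any lift, $z_{r_2},\dots,z_{r_6}$ are orthogonal to $(A\cap A')^S$. By Lemma~\ref{lem:dep}(i), so is $z_{r_1}$. This proves \ref{T1}.

For \ref{T2}, let $M$ be the skew-symmetric form describing the given motion on $S$, and write $u_{r_i}=M(r_i,\cdot)+\delta_i$. For any subspace $D$, the condition $z_{r_i}\perp D^S$ says that $\delta_i\in D^\circ$. So we are given $\delta_1\in(A\cap A')^\circ=A^\circ+A'^\circ$. The two-dimensional space $A^\circ$ is the sum of $(A+\spn{r_2})^\circ$ and $(A+\spn{r_3})^\circ$. Similarly $A'^\circ$ is the sum of $(A'+\spn{r_4})^\circ$ and $(A'+\spn{r_5})^\circ$. We can therefore choose $\delta_2,\dots,\delta_5$ in these four spaces, and $\delta_6=0$, so that $\sum\alpha_i\delta_i=0$. Then $u_{r_i}(r_i)=0$ for all $i$, and $\sum\alpha_iu_{r_i}=0$. The motion extends to $\Lambda$ by Lemma~\ref{lem:dep}(ii), and to the four smaller ties by \ref{T2}.
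\end{proof}

\begin{lemma}\label{lem:relations}
Let $v,w,y,r$ be distinct marked vertices other than $e$. In each of the following cases there is a tie of bounded size with root $r$, for which the condition $z_r\perp A^S$ is the stated equation.
\begin{enumerate}[(a)]
\item If $\{o,v,w\}$ is a clique, the equation $[w,r]=[v,r]$.
\item If $\{o,v,w\}$ and $\{o,e,w\}$ are cliques and $1\le k\le m$, the equation $[w,r]=\theta_k[v,r]$.
\item If $\{o,v,y,w\}$ is a clique, the equation $[w,r]=[v,r]-[y,r]$.
\end{enumerate}
The base consists of the listed cliques, each completed to a body by new vertices, and of markers at their vertices.
\end{lemma}

\begin{proof}
Consider a marker at a vertex $x$, with scale $\sigma$. By Lemma~\ref{lem:ruler}, the one-dimensional space $D=\spn{o,x,f_4}\cap\spn{f_1,f_2,f_3}$ is reachable in the marker. So is
\[
\spn{o,x}\cap\bigl(D+\spn{f_4}\bigr)=\spn{o+\sigma x}.
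\]
By Lemma~\ref{lem:ruler}(ii), $o+\bar x$ is therefore reachable in every body containing $o$ and $x$. In the same way, $\theta_ko+\bar e$ is reachable in every body containing $o$ and $e$.

It suffices to reach $\bar w-\bar v$ in case (a), $\bar w-\theta_k\bar v$ in case (b), and $\bar v-\bar y-\bar w$ in case (c). Each identity below intersects two distinct two-dimensional spaces spanned by reachable vectors, so Lemma~\ref{lem:ruler} applies. For (a), we use
\[
\spn{\bar w-\bar v}=\spn{v,w}\cap\spn{o+\bar v,\ o+\bar w}.
\]
For (b), the same step reaches $\bar w-\bar e$ in the body containing $o,e,w$. In that body we then reach
\[
\spn{\theta_ko+\bar w}=\spn{o,w}\cap\spn{\theta_ko+\bar e,\ \bar w-\bar e}.
\]
This lies in $\spn{o,w}$, so it is also reachable in the body containing $o,v,w$. There we use
\[
\spn{\bar w-\theta_k\bar v}=\spn{v,w}\cap\spn{\theta_ko+\bar w,\ o+\bar v}.
\]
For (c), we reach $x=\bar v-\bar y$ as in (a), and then use
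\[
\spn{o+x}=\spn{o,x}\cap\spn{o+\bar v,\ y}\qquad\text{and}\qquad\spn{x-\bar w}=\spn{x,w}\cap\spn{o+x,\ o+\bar w}.
\]
Lemma~\ref{lem:ruler} was applied a bounded number of times, so the ties have bounded size.
\end{proof}

\subsection{Proof of the main lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We start with $H_m$ and add further vertices, called \emph{auxiliary}. Each of them is joined to $o$ and is given its own marker. The auxiliary vertices and $a,b,a',b'$ serve as \emph{registers}, and the \emph{value} of a register $v$ is $[v,g]$. To \emph{impose} an equation means to add the tie from Lemma~\ref{lem:relations}, using the existing root, clique and markers, with all other vertices new. We use three operations, each of which produces a new register $w$.
\begin{itemize}
\item \emph{Multiplying.} Let $v$ be a register and let $\lambda\in\{1,\theta_1,\dots,\theta_m\}$. Add $w$ joined to $o,e,v$, and impose $[w,g]=\lambda[v,g]$.
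\item \emph{Subtracting.} Let $v,v'$ be distinct registers. Add $y$ joined to $o,v,v'$, and impose $[y,g]=[v',g]$. Then add $w$ joined to $o,v,y$, and impose $[w,g]=[v,g]-[y,g]$.
\item \emph{Loading.} Let $v,v'\in\{a,b,a',b'\}$ be distinct. Add $y$ joined to $o,v',g$, and impose $[y,v]=[v',v]$ using the clique $\{o,v',y\}$. Then add $w$ joined to $o,v$. Impose $[w,y]=[v,y]$ using the clique $\{o,v,w\}$, and $[g,w]=[y,w]$ using the clique $\{o,y,g\}$. The value of $w$ is then $[v,v']$.
\end{itemize}
Multiplying by $1$ copies a value, so we can subtract any two values. We can also add them, since $s+t=s-((s-s)-t)$. By induction on the length of a formula $F$, we can multiply a value by $F(\theta)$ using a number of operations linear in that length. Hence, for each of the given equations, we can produce a register $w$ whose value is its left-hand side. We then add the edge $wg$. This completes $G$, and the construction takes polynomial time.

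If $V(G)$ is generic, then by \ref{T1} every lift of $G$ satisfies all the imposed equations. The final edges then show that it satisfies the given equations. This proves \ref{P1}.

For \ref{P2}, take a motion of $H$ that satisfies the given equations. We extend it to the auxiliary vertices in the order in which they were added. For such a vertex $x$, the condition $u_x(x)=0$, the edges added with $x$ and the equations imposed with $x$ prescribe $u_x$ at exactly five vertices. These are:
\begin{itemize}
\item $w,o,e,v,g$ when multiplying;
\item $y,o,v,v',g$ and then $w,o,v,y,g$ when subtracting;
\item $y,o,v',g,v$ and then $w,o,v,y,g$ when loading.
\end{itemize}
In each case the five vertices are a basis, so $u_x$ exists. All the imposed equations now hold. The final edges are satisfied as well, because the given equations hold.

Each marker, and each body added for Lemma~\ref{lem:relations}, is a clique that enlarges a generic clique by new vertices. So the motion extends to all of them. Finally, $a'$ and $b'$ are not adjacent, so no tie has the markers at both of them in its base. Each tie therefore misses $f$ or $f'$, and its vertex set is generic. By \ref{T2} the motion extends to each tie. The vertices added in this last step belong to only one tie each, so we obtain a motion of $G$.
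\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{Three dimensions.} Together with the known results on the line and in the plane~\cite{JT}, Theorem~\ref{thm:hard} leaves only $d=3$. The count in the proof of Lemma~\ref{lem:dep} has no slack, and we do not know a substitute for $\Lambda$ in one dimension fewer.

\begin{problem}
Can one decide in randomised polynomial time whether a pair of vertices is globally linked in $\R^3$?
\end{problem}

\paragraph{Large sets.} Call a set of vertices \emph{reconstructible} if all its pairs are globally linked. In our graphs, the set $\{a,b,o,e,e'\}\cup C$ induces a clique with only the edge $ab$ missing. So it is $\forall\R$-hard to decide whether a given set of size $k$ is reconstructible, for each $2\le k\le d+1$. By Theorem~\ref{thm:GHT}, the question is easy for the whole vertex set. Our method says nothing about the sets of linear size that are studied in~\cite{GIMPS,MNPS}. A natural first case, which corresponds to locating one sensor relative to anchors, is the following.

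\begin{problem}
Let $S$ be a clique on $d+1$ vertices and let $v$ be another vertex. Can one decide in randomised polynomial time whether $S\cup\{v\}$ is reconstructible in $\R^d$?
\end{problem}

\paragraph{Weakly globally linked pairs.} Jord\'an and Vill\'anyi~\cite{JV} call a pair \emph{weakly globally linked} if its distance is determined in at least one generic placement, and they characterised these pairs in the plane. When $F$ takes negative values, our proof produces only some generic placements in which the distance is not determined, so it does not apply to this notion.

\begin{problem}
For $d\ge3$, what is the complexity of deciding whether a pair is weakly globally linked in $\R^d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ADDELS} Z.~Abel, E.~D. Demaine, M.~L. Demaine, S.~Eisenstat, J.~Lynch and T.~B. Schardl. Who needs crossings? Hardness of plane graph rigidity. In \emph{32nd International Symposium on Computational Geometry}, 2016.

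\bibitem{BPPRS} D.~Barnes, J.~Petr, J.~Portier, B.~Randall Shaw and A.~Sergeev. Reconstructing almost all of a point set in $\R^d$ from randomly revealed pairwise distances. arXiv:2401.01882.

\bibitem{BT} I.~Benjamini and E.~Tzalik. Determining a points configuration from a subset of the pairwise distances. arXiv:2208.13855.

\bibitem{BR} E.~D. Bolker and B.~Roth. When is a bipartite graph a rigid framework? \emph{Pacific J. Math.}, 90:27--44, 1980.

\bibitem{Con} R.~Connelly. Generic global rigidity. \emph{Discrete Comput. Geom.}, 33:549--563, 2005.

\bibitem{CW} R.~Connelly and W.~Whiteley. Global rigidity: the effect of coning. \emph{Discrete Comput. Geom.}, 43:717--735, 2010.

\bibitem{Gar1} D.~Garamv\"olgyi. Global rigidity of (quasi-)injective frameworks on the line. \emph{Discrete Math.}, 345:112687, 2022.

\bibitem{Gar2} D.~Garamv\"olgyi. Stress-linked pairs of vertices and the generic stress matrix. arXiv:2308.16851.

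\bibitem{GIMPS} A.~Gir\~ao, F.~Illingworth, L.~Michel, E.~Powierski and A.~Scott. Reconstructing a point set from a random subset of its pairwise distances. arXiv:2301.11019.

\bibitem{GHT} S.~J. Gortler, A.~D. Healy and D.~P. Thurston. Characterizing generic global rigidity. \emph{Amer. J. Math.}, 132:897--939, 2010.

\bibitem{GT} S.~J. Gortler and D.~P. Thurston. Generic global rigidity in complex and pseudo-Euclidean spaces. In \emph{Rigidity and Symmetry}, Fields Institute Communications 70, Springer, 2014.

\bibitem{JJS} B.~Jackson, T.~Jord\'an and Z.~Szabadka. Globally linked pairs of vertices in equivalent realizations of graphs. \emph{Discrete Comput. Geom.}, 35:493--512, 2006.

\bibitem{JT} T.~Jord\'an and S.~Tanigawa. Characterizing globally linked pairs in graphs. arXiv:2603.25428.

\bibitem{JV} T.~Jord\'an and S.~Vill\'anyi. Globally linked pairs of vertices in generic frameworks. \emph{Combinatorica}, 44, 2024.

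\bibitem{Mat} J.~Matou\v{s}ek. Intersection graphs of segments and $\exists\R$. arXiv:1406.2636.

\bibitem{Mnev} N.~E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Mathematics 1346, Springer, 1988.

\bibitem{MNPS} R.~Montgomery, R.~Nenadov, J.~Portier and T.~Szab\'o. Global rigidity of random graphs in $\R$. arXiv:2401.10803.

\bibitem{Saxe} J.~B. Saxe. Embeddability of weighted graphs in $k$-space is strongly NP-hard. In \emph{Proc. 17th Allerton Conference on Communication, Control and Computing}, 1979.

\bibitem{Shor} P.~W. Shor. Stretchability of pseudolines is NP-hard. In \emph{Applied Geometry and Discrete Mathematics}, DIMACS Series 4, American Mathematical Society, 1991.

\bibitem{Wh} W.~Whiteley. Infinitesimal motions of a bipartite framework. \emph{Pacific J. Math.}, 110:233--255, 1984.

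\bibitem{Zak} G.~Zakharov. Sharp threshold for reconstructing points on the line. arXiv:2604.09176.

\end{thebibliography}

\end{document}
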